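\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{ct}[definition]{Church--Turing Theorem for Supertasks}
\newtheorem{upper}[definition]{Upper Bound Lemma}
\newtheorem{framelemma}[definition]{Frame Lemma}
\newtheorem{memory}[definition]{Memory Theorem}
\newtheorem{anchorlemma}[definition]{Anchor Lemma}
\newtheorem{simulation}[definition]{Simulation Theorem}
\newtheorem{fairness}[definition]{Fairness Lemma}
\newtheorem{trap}[definition]{Trap Theorem}
\newtheorem{norule}[definition]{No Rule Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Question}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\restrict}{\mathbin{\upharpoonright}}

\title{A Church--Turing Theorem for Supertasks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
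\maketitle

\begin{quote}\small
{\bf Abstract.} At a limit stage, an infinite time Turing machine puts a $1$ in every cell that has failed to converge. We prove that this convention may be replaced by any arithmetically definable rule that respects convergent cells and depends only on the cluster points of the earlier tapes. Every such rule gives exactly the same computable functions, relative to every oracle. The same holds for every Borel rule on a cone of oracles. In contrast, a program that must work for all choices of cluster points cannot even recognize well-orders.
\end{quote}

\noindent A lamp is switched on and off infinitely often. Is it on afterwards? Thomson \cite{Th} saw that nothing in the story decides the matter, and anyone who wants to compute past the first $\omega$ steps must decide it by decree. The infinite time Turing machines of Hamkins, Kidder and Lewis \cite{HL} decree that the lamp is on, and their whole theory is built on this choice. So one would like to know whether it is a theory of supertasks or only a theory of the $\limsup$. Our confidence in ordinary Turing machines comes from the fact that the other reasonable definitions lead to the same functions. In this paper we prove a theorem of that kind for infinite time. The rules we allow may treat every cell differently, may make the fate of one cell depend on all the others, and may use any finite number of quantifiers over the integers to do it. They all compute the same functions.

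There were reasons to doubt that such a theorem exists. Carl \cite{Ca} argued for a Church--Turing thesis for machines with a tape of ordinal length, and asked whether the same could be done for infinite time Turing machines. He pointed to an obstacle: the hypermachines of Friedman and Welch \cite{FW} form a hierarchy of ever stronger models, obtained by adding quantifiers to the limit rule. Bournez, Finkel and Girardot \cite{BFG}, building on work of Welch, have studied limit rules axiomatically. They give five conditions that, on two symbols, are satisfied only by $\limsup$ and $\liminf$. Our two conditions are satisfied by a great many rules, and the conclusion is that the differences between these rules do not matter. What makes hypermachines stronger is their access to the order of events in the past. When a rule sees only which patterns recur, additional quantifiers buy nothing.

The surprising half of the theorem is that no rule is {\it weaker} than the $\limsup$. The usual supertask algorithms flash a flag and learn at the limit whether it was flashed cofinally often. But suppose that the rule always selects one of the cluster points of the earlier tapes. Then every finite part of the limit tape is something the machine has seen before. The rule can look at everything the machine has written, and may use it to disguise a flashing flag as a quiet one. Indeed, we show that an opponent who is free to choose the cluster points can stop all progress at time $\omega^\omega$. The theorem says that an opponent who commits to an arithmetic rule loses all of this power.

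Several of our tools have older relatives. The use of flags comes from \cite{HL}. The Frame Lemma is a fusion argument in the manner of Mycielski \cite{My}. The Memory Theorem provides a transfinite version of the good approximations of Lachlan and Shore \cite{LS}, and its living anchors are modeled on the $\Sigma_1$-stable ordinals, which are central to the set-theoretic analysis of these machines (see \cite{FW}, \cite{We2}). The idea of leaving the choice at limits open belongs to the revision theory of truth \cite{GB}. We assume that the reader knows the basic facts about Baire category and arithmetic forcing. Algorithms are described informally, except where the limit rule makes a detail delicate.

In section 1 we define limit rules, state the theorem and prove its easy half. Section 2 shows how to send a message through a limit stage, no matter what the rule does. Section 3 shows how to arrange that the right message is sent at every limit ordinal. We put the two together in section 4. Section 5 treats machines with no rule at all.

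\section{What Is a Limit Rule?}

We keep the hardware of \cite{HL}. There are input, scratch, output and oracle tapes, with cells holding $0$ or $1$, and one head, which reads and writes a column of cells according to a finite program. At a limit stage the head returns to the first column and the machine enters a special limit state. An oracle is a set $A\subseteq 2^\omega$, and the machine may ask whether the real on the oracle tape belongs to it. A real $p$ is presented as an oracle, as in \cite[\S 5]{HL}, by the set of its initial segments padded with zeros, and $A\oplus p$ is the join of the two oracles. We number the cells column by column, so that the contents of all the tapes together form a point of $2^\omega$, which we simply call the tape.

Let $\langle z_\alpha\mid\alpha<\lambda\rangle$ be a sequence in $2^\omega$ of limit length. A finite binary string $u$ {\it recurs} below $\lambda$ if $u\subset z_\alpha$ for cofinally many $\alpha<\lambda$. The {\it cluster set} $C_\lambda$ consists of the reals all of whose initial segments recur. The recurring strings form a tree with no dead ends. So $C_\lambda$ is a nonempty closed set, and a string recurs exactly when it has an extension in $C_\lambda$. A cell converges exactly when all members of $C_\lambda$ agree on it.

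\begin{definition}\rm
A {\it limit rule} is a function $\Lambda$ from the nonempty closed subsets of $2^\omega$ to $2^\omega$ such that $\Lambda(C)(i)=b$ whenever $z(i)=b$ for all $z\in C$. A {\it $\Lambda$-machine} is a machine whose tape at each limit stage $\lambda$ is $\Lambda(C_\lambda)$.
\end{definition}

The definition makes two demands: convergent cells keep their limits, and only the cluster set matters. The second is a symmetry requirement. By a theorem of von Neumann (see \cite{Ha}), two $\omega$-sequences in a compact metric space have the same cluster set exactly when one can be rearranged so that its distance from the other tends to zero. Thus at stage $\omega$ we are asking just that the rule ignore the order of the tapes, and ignore discrepancies that recede to infinity.

We code a closed set by the tree of initial segments of its members. A rule is {\it arithmetic}, {\it Borel} or {\it infinite time computable} if it is so as a function of this tree. The $\limsup$ rule takes the cellwise maximum of $C$. Here are some other arithmetic rules:
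\begin{itemize}
\item take the lexicographically least point of $C$;
\item follow the tree of $C$, at each fork taking the side on which $C$ has greater measure, and the left side in case of a tie;
\item give a divergent cell $i$ the value $1$ exactly when $\psi(i,C)$ holds, where $\psi$ is any arithmetic formula whatever.
\end{itemize}

\begin{ct}\label{main}
Let $\Lambda$ be a limit rule.
\begin{enumerate}
\item If $\Lambda$ is arithmetic, then the partial functions on $2^\omega$ computed by $\Lambda$-machines are exactly the infinite time computable ones. The same holds relative to every oracle.
\item If $\Lambda$ is Borel, then there is a real $p$ such that the same holds relative to every oracle of the form $A\oplus p$.
\end{enumerate}
\end{ct}

One inclusion can be disposed of at once.

\begin{upper}\label{up}
If $\Lambda$ is infinite time computable from $A$, then so is every function computed by a $\Lambda$-machine with oracle $A$.
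\end{upper}

\pf An infinite time Turing machine keeps a copy of the simulated configuration, a flag for each finite string, and a master flag. For each simulated step it spends $\omega$ steps flashing the flags of the initial segments of the simulated tape. It then flashes the master flag and carries out the step, passing any query on to its own oracle.

The master flag is on at a limit stage exactly when that stage is a limit of simulated steps. At such a stage the machine turns the master flag off, clears its workspace, copies and clears the other flags, and applies $\Lambda$ to the copy to obtain the new simulated tape. The flags that were on are exactly those of the recurring strings. It is true that a flag also stays on for a while after an earlier limit of this kind, but only when it was flashed cofinally below that limit, so this does not affect the outcome.\done

Every $\Pi^1_1$ set is infinite time decidable \cite[Corollary 2.3]{HL}. So the lemma applies to all arithmetic rules, and to any Borel rule once the oracle supplies a code for it.

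\section{Sending a Message Through a Limit}

Call the even-numbered cells of the scratch tape the {\it store}, and list them as $d_0,d_1,\ldots$. For $\sigma\in\{0,1,*\}^\omega$, define the {\it box}
$$B(\sigma)=\{\,z\in2^\omega\mid z(d_n)=\sigma(n)\hbox{ whenever }\sigma(n)\neq *\,\}.$$
In a box, the starred cells and all cells outside the store vary freely and independently. If the cluster set is a box, then the rule learns nothing but $\sigma$. Write
$$L(\sigma)=\langle\,\Lambda(B(\sigma))(d_n)\mid n\in\omega\,\rangle$$
for what the rule then leaves in the store. We say that $\Lambda$ is {\it tame} if $L$ is Baire measurable. Every Borel rule is tame.

We would like to read off from $L(\sigma)$ which cells were starred. In general this is impossible, but it can be done for a suitable perfect family of boxes. A {\it frame} consists of
\begin{itemize}
\item disjoint finite sets $G_0=\{0\},G_1,G_2,\ldots$ of store positions, the {\it registers};
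\item a {\it rest pattern} $r_k\in2^{G_k}$ for each register;
\item a {\it background}, which assigns $0$, $1$ or $*$ to each remaining position.
\end{itemize}
For $U\subseteq\omega$, let $\sigma_U$ agree with the background off the registers, agree with $r_k$ on $G_k$ when $k\in U$, and consist of stars on $G_k$ when $k\notin U$.

\begin{framelemma}\label{frame}
If $\Lambda$ is tame, there is a frame such that for every $U\subseteq\omega$ and every $k$,
$$k\in U\iff L(\sigma_U)\restrict G_k=r_k.$$
If $\Lambda$ is arithmetic, the frame may be taken to be arithmetic.
\end{framelemma}

\pf Fix dense open sets $O_k$ such that $L$ is continuous on $O=\bigcap_kO_k$ \cite[Theorem 8.38]{Ke}. Say that a finite string over $\{0,1,*\}$ {\it decides} $n$ if $L(\sigma)(n)$ is the same for all $\sigma\in O$ extending it. Every string has an extension that decides $n$.

We build the frame in stages. At the start of stage $k$ it has been defined on the positions below some $\ell$, and these include the registers $G_j$ for $j<k$. Initially $\ell=0$. Let $G_k$ consist of the next $k+1$ positions. Each of the $2^k$ possibilities for $U\cap k$ determines a string of length $\ell$, which we continue with stars on $G_k$. Taking these strings one at a time, lengthen the common background until each of them decides every position in $G_k$. At most $2^k$ patterns on $G_k$ are decided in this way, and there are $2^{k+1}$ patterns altogether. Let $r_k$ be one of the others. Now take the $2^{k+1}$ possibilities for $U\cap(k+1)$ one at a time, and lengthen the background until each of the corresponding strings has all its infinite extensions in $O_k$. This completes the stage.

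Every $\sigma_U$ lies in $O$. If $k\notin U$, then $L(\sigma_U)\restrict G_k$ is one of the patterns decided at stage $k$, and so differs from $r_k$. If $k\in U$, then all points of $B(\sigma_U)$ show $r_k$ on that register, and a limit rule must respect this.

Suppose finally that $\Lambda$ is arithmetic. For a large enough $m$, each sentence $L(\sigma)(n)=b$ holds of an $m$-generic $\sigma$ exactly when an initial segment of $\sigma$ forces it. The forcing relation for these sentences is arithmetic, and the $m$-generic sequences are the intersection of an arithmetic sequence of dense open sets (see \cite{Jo}). Use these sets as the $O_k$, let deciding mean forcing a value, and always make the first suitable choice. The construction is then recursive in a finite jump of $\emptyset$.\done

\section{A Memory for Transfinite Sequences}

With a frame, a machine can send any set $U$ through a limit, by spending the preceding $\omega$ steps making the cluster set equal to $B(\sigma_U)$. But at a limit of limits there are no such preceding $\omega$ steps. The cluster set there is the accumulated effect of all the earlier messages, and it need not be a box. If two registers are each disturbed cofinally often, but never together, then the rule sees a correlation between them, and the Frame Lemma tells us nothing.

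So we need messages in which any finitely many registers that are disturbed cofinally often are disturbed cofinally often {\it at the same time}. Each message must also suffice to continue the computation and to compose the next message. The following theorem provides this. It has nothing to do with machines.

\begin{memory}\label{mem}
To every sequence $\langle z_\gamma\mid\gamma<\beta\rangle$ in $2^\omega$, of any ordinal length $\beta>0$, one can assign a set $U_\beta$ of positive integers in such a way that the following hold.
\begin{enumerate}
\item A fixed arithmetic operation tells from $U_\beta$ whether $\beta$ is a successor, and recovers $z_{\beta-1}$ if it is, and $C_\beta$ if it is not.
\item Fixed arithmetic operations give $U_1$ from $z_0$, and $U_{\beta+1}$ from $U_\beta$ and $z_\beta$.
\item If $\lambda$ is a limit and $k\in U_\lambda$, then $k\in U_\beta$ for all sufficiently large $\beta<\lambda$.
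\item If $\lambda$ is a limit and $\Phi$ is a finite set disjoint from $U_\lambda$, then $\Phi$ is disjoint from $U_\beta$ for cofinally many $\beta<\lambda$.
\end{enumerate}
\end{memory}

We need some vocabulary for the proof. An {\it anchor} is an ordinal that is $0$ or a limit. Put $C_0=2^\omega$. An anchor $\xi\leq\beta$ is {\it alive} at $\beta$ if $z_\gamma\in C_\xi$ whenever $\xi\leq\gamma<\beta$. Thus an anchor lives for as long as nothing happens that did not already recur below it, and $0$ lives forever.

A {\it word} is a finite sequence $w=(u_1,\ldots,u_n)$ of finite binary strings, its letters. It {\it occurs} in $[\xi,\beta)$ if there are $\xi\leq\gamma_1<\cdots<\gamma_n<\beta$ with $u_i\subset z_{\gamma_i}$ for all $i$. In that case $e(\xi,w)$ denotes the least $\delta\geq\xi$ such that $w$ occurs in $[\xi,\delta)$. This is $\xi$ for the empty word, and a successor otherwise. We write $wu$ for $w$ followed by the letter $u$, and $\epsilon$ for the empty string, a letter that matches every real.

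\begin{anchorlemma}\label{anc}
Let $\xi<\eta\leq\beta$, where $\xi$ and $\eta$ are anchors.
\begin{enumerate}
\item[(a)] If $\xi$ is alive at $\eta$, then $C_\eta\subseteq C_\xi$. If in addition $\eta$ is alive at $\beta$, then so is $\xi$.
\item[(b)] If $\eta$ is alive at $\beta$, then every word that occurs in $[\xi,\beta)$ already occurs in $[\xi,\eta)$.
\end{enumerate}
Moreover, for every $\beta>0$:
\begin{enumerate}
\item[(c)] $\beta$ is the supremum of the ordinals $e(\xi,w)$, where $\xi<\beta$ is alive at $\beta$ and $w$ occurs in $[\xi,\beta)$.
\end{enumerate}
\end{anchorlemma}

\pf Part (a) holds because $C_\xi$ is closed. For (b), any letter matched at or after $\eta$ recurs below $\eta$, so these letters can be matched again, in order, below $\eta$.

For (c), let $\eta$ be the supremum, and suppose that $\eta<\beta$. It is not attained, for if $e(\xi,w)=\eta$ then $e(\xi,w\epsilon)=\eta+1$. So $\eta$ is a limit. Let $u\subset z_\gamma$, where $\eta\leq\gamma<\beta$. For every pair $(\xi,w)$ as in (c), the word $wu$ occurs in $[\xi,\beta)$, so $e(\xi,wu)<\eta$. This means that $u$ is matched somewhere in $[e(\xi,w),\eta)$. Hence $u$ recurs below $\eta$. We have shown that $\eta$ is alive at $\beta$. But then the supremum is attained by $\eta$ and the empty word, a contradiction.\done

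\noindent{\bf Proof of the Memory Theorem:} A {\it statement} is a triple $(P,w,F)$, where $P$ is a finite set of strings, $w$ is a word and $F$ is a finite set of words. It {\it holds} at $\beta$ if there is an anchor $\xi<\beta$, called a witness, such that
\begin{itemize}
\item $\xi$ is alive at $\beta$;
\item every string in $P$ has an extension in $C_\xi$;
\item $w$ occurs in $[\xi,\beta)$, and no word in $F$ does.
\end{itemize}
Number the statements recursively by positive integers, and let $U_\beta$ be the set of those that hold at $\beta$.

\medskip
{\it Property 1.} An anchor $\xi<\beta$ alive at $\beta$ witnesses $(\emptyset,w,\{w\epsilon\})$ exactly when $e(\xi,w)=\beta$. So by (c), $\beta$ is a successor if and only if some statement of this form holds.

Suppose $\beta=\gamma+1$. We claim that $u\subset z_\gamma$ if and only if $(\emptyset,wv,\{wv\epsilon\})$ holds for some word $w$ and some string $v\supseteq u$. If it holds, then $e(\xi,wv)=\beta$ for its witness $\xi$, so $v\subset z_\gamma$. Conversely, let $u\subset z_\gamma$. By (c) there are a living $\xi<\beta$ and a word $wv_0$ with $e(\xi,wv_0)=\beta$. Then $v_0\subset z_\gamma$ as well, and if $v$ is the longer of $u$ and $v_0$, we still have $e(\xi,wv)=\beta$. This proves the claim and recovers $z_\gamma$.

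Suppose $\beta$ is a limit. Then $u$ fails to recur below $\beta$ if and only if $(\emptyset,w,\{wu\})$ holds for some $w$. For if $\xi$ witnesses this statement, then $u$ is never matched from $e(\xi,w)<\beta$ onward. Conversely, (c) provides a pair $(\xi,w)$ with $e(\xi,w)$ beyond all matches of $u$. This recovers $C_\beta$.

\medskip
{\it Property 2.} For a word $v$, let $v^-$ result from deleting its last letter if it has one and that letter is an initial segment of $z_\beta$. Otherwise let $v^-=v$. Put $F^-=\{v^-\mid v\in F\}$. For $\xi\leq\beta$, the word $v$ occurs in $[\xi,\beta+1)$ exactly when $v^-$ occurs in $[\xi,\beta)$. We claim that $(P,w,F)$ holds at $\beta+1$ if and only if
\begin{enumerate}
\item[(i)] for every $u\subset z_\beta$, the statement $(P\cup\{u\},w^-,F^-)$ holds at $\beta$; or
\item[(ii)] $\beta$ is an anchor, $z_\beta\in C_\beta$, every string in $P$ has an extension in $C_\beta$, the word $w^-$ is empty, and no word in $F^-$ is empty.
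\end{enumerate}
Clause (ii) says precisely that $\beta$ itself is a witness at $\beta+1$. A witness below $\beta$ clearly gives (i). Conversely, assume (i), and let $\xi$ be the least witness for $(P,w^-,F^-)$ at $\beta$. By (a), the cluster set of any other witness is contained in $C_\xi$. So every $u\subset z_\beta$ has an extension in $C_\xi$. Thus $z_\beta\in C_\xi$, and $\xi$ witnesses $(P,w,F)$ at $\beta+1$.

By Property 1, both clauses are arithmetic in $U_\beta$ and $z_\beta$. When $\beta=0$, clause (i) is false and clause (ii) refers only to $z_0$.

\medskip
{\it Property 3.} A witness $\xi$ for $(P,w,F)$ at $\lambda$ is also a witness at every $\beta$ with $e(\xi,w)<\beta<\lambda$.

\medskip
{\it Property 4.} Call an anchor below $\lambda$ a {\it survivor} if it is alive at $\lambda$. Suppose first that the survivors are cofinal in $\lambda$. If $\beta>0$ is a survivor, then by (a) and (b) any witness for a statement at $\beta$ is a witness for it at $\lambda$. So $U_\beta\subseteq U_\lambda$, and we are done.

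Suppose now that the survivors are bounded. Then there is a largest one. Otherwise their supremum $\eta<\lambda$ would be a limit, and each $z_\gamma$ with $\eta\leq\gamma<\lambda$ would lie in $C_\xi$ for cofinally many limits $\xi<\eta$, hence in $C_\eta$. So $\eta$ would be a survivor after all. Let $\xi^*$ be the largest survivor. Only finitely many words appear in the statements of $\Phi$. Take any successor $\gamma$ between $\xi^*$ and $\lambda$, so large that each of these words that occurs in $[\xi^*,\lambda)$ occurs in $[\xi^*,\gamma)$.

We claim there is a successor $\beta$, with $\gamma\leq\beta<\lambda$, at which only survivors are alive. If $\gamma$ itself will not do, let $\xi$ be the least anchor that is alive at $\gamma$ but is not a survivor. Let $\delta\geq\gamma$ be least with $z_\delta\notin C_\xi$, and put $\beta=\delta+1$. Every anchor $\eta$ with $\xi\leq\eta\leq\delta$ has $C_\eta\subseteq C_\xi$ by (a), and so is dead at $\beta$. An anchor below $\xi$ that is alive at $\beta$ is alive at $\gamma$, and so is a survivor. This proves the claim.

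If a statement $(P,w,F)$ of $\Phi$ held at this $\beta$, its witness $\xi$ would be a survivor. Any word of $F$ occurring in $[\xi,\lambda)$ would occur in $[\xi,\beta)$, by the choice of $\gamma$ if $\xi=\xi^*$, and by (b) if $\xi<\xi^*$. So no word of $F$ occurs in $[\xi,\lambda)$, and $\xi$ would witness the statement at $\lambda$, contrary to hypothesis. Since $\gamma$ could be taken arbitrarily large, the proof is complete.\done

\section{The Simulation}

We can now prove the main inclusion, and for a wider class of rules than we promised.

\begin{simulation}\label{sim}
Let $\Lambda$ be tame, and let $p$ code a frame as in the Frame Lemma. Then every partial function that is infinite time computable from $A$ is computed by a $\Lambda$-machine with oracle $A\oplus p$. If the frame is arithmetic, the oracle $A$ alone suffices.
\end{simulation}

\pf Fix an infinite time program $q$ and an input. {\it Block} $\beta$ of the computation consists of the stages from $\omega\beta$ up to, but not including, $\omega\beta+\omega$. If $q$ gets through block $\beta$ without halting, let $z_\beta$ be the join of two reals: the tape at stage $\omega\beta+\omega$, and the set of cells that show a $1$ at some time in the block. Let the sets $U_\beta$ be those that the Memory Theorem assigns to this sequence.

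For $\beta>0$, the tape of $q$ at stage $\omega\beta$ can be found arithmetically from $U_\beta$. When $\beta$ is a successor it is part of $z_{\beta-1}$. When $\beta$ is a limit, a cell holds $1$ exactly if it shows a $1$ in cofinally many earlier blocks, and this can be read from the cluster set of the $z_\gamma$.

Our $\Lambda$-machine works in rounds. Round $\beta$ simulates block $\beta$, and begins at a time $t_\beta$. We will maintain the following condition, for as long as $q$ has not halted.
\begin{quote}
$(*)$\quad If $\beta>0$, the cluster set of the $\Lambda$-machine's tapes below $t_\beta$ is the box $B(\sigma_{U_\beta})$.
\end{quote}
By the Frame Lemma, $(*)$ implies that at time $t_\beta$ the registers showing their rest patterns are exactly those with index in $U_\beta$.

\medskip
{\it Keeping one's place.} A round consists of a fixed finite number of {\it phases}, each of $\omega$ steps. We call the last one the {\it stirring} phase and the others {\it quiet}. Since $0\notin U_\beta$, the cell $d_0$ does not show $r_0$ at time $t_\beta$. The first act of each round is to write $r_0$ there. The quiet phases make no other change in the store, so $d_0$ shows $r_0$ at the end of each of them. Thus at every limit the machine can tell, by reading $d_0$, whether a new round is beginning. If not, it finds the number of the current phase in a counter, which occupies a few fixed cells and changes only finitely often during a quiet phase.

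\medskip
{\it The quiet phases.} Divide the odd-numbered scratch cells by residue classes into finitely many tracks. The first phase sets the counter and sweeps to the right, clearing all other cells outside the store. In round $0$ it copies the input to a track instead.

Each later quiet phase writes its result on a fresh track, changing each cell there at most once. It does its rough work on tracks that are not consulted again in that round. So the results converge, and it does not matter what $\Lambda$ does to the rough work. One phase of this kind can perform a Turing reduction or enumerate a Turing jump. Finitely many can therefore perform any fixed arithmetic operation.

In this manner the machine first writes out the frame, either by computing it, if it is arithmetic, or by querying $p$. If $\beta>0$ it then reads $U_\beta$ from the store and finds the tape of $q$ at stage $\omega\beta$. It copies the oracle tape of $q$ to its own. Next it runs block $\beta$ in a single phase, keeping the two oracle tapes in agreement so that it can pass on queries, and recording a transcript of the steps. If $q$ halts, the machine copies the output of $q$ to its own output tape and halts at the next limit. Otherwise it computes in turn $z_\beta$, $U_{\beta+1}$ and $\sigma=\sigma_{U_{\beta+1}}$, and leaves $\sigma$ on a track.

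\medskip
{\it The stirring phase.} Call $d_n$ {\it fixed} if $\sigma(n)\neq*$, and call every other cell, on every tape, {\it free}. For $m=1,2,\ldots$ in turn, the machine gives the fixed cells in the first $m$ columns the values prescribed by $\sigma$, and then makes the free cells in those columns pass through all possible combinations of values. A fixed cell that already has its prescribed value is never altered.

The free cells include all of the machine's workspace, so we should say how it avoids getting lost. Its working data form a finite delimited word on a spare track. This word records $m$, the current column, the combination to be shown, and a copy of the part of $\sigma$ that is needed for these columns or is about to be overwritten. The machine writes the combination one column at a time from left to right, sliding the word along so that it always lies beyond the columns written so far. When the last column is written, the whole combination is on the tape. The machine then retreats one column at a time, sliding the word back. It never has to find its way inside the region it has filled. After the last combination it restores $\sigma$ from the copy and goes on to $m+1$. All this takes finitely many steps for each $m$.

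\medskip
{\it Verification.} We prove $(*)$ by induction. At the end of the stirring phase of round $\beta$, each fixed cell has converged to its prescribed value, and every combination of values on finitely many free cells has recurred. So $(*)$ holds at $\beta+1$.

Let $\lambda$ be a limit, so that $t_\lambda=\sup_{\beta<\lambda}t_\beta$, and let $D$ be the cluster set below $t_\lambda$. Suppose $k\in U_\lambda$. By Property 3, there is $\beta_0$ with $0<\beta_0<\lambda$ such that $k\in U_\beta$ whenever $\beta_0\leq\beta<\lambda$. Register $k$ shows $r_k$ at time $t_{\beta_0}$. No later step before $t_\lambda$ alters it, and no limit rule can alter a constant cell. In the same way the unstarred background cells are constant from time $t_1$ on. Hence $D\subseteq B(\sigma_{U_\lambda})$.

Conversely, let $u$ be an initial segment of a point of $B(\sigma_{U_\lambda})$. Let $\Phi$ be the finite set of those $k\notin U_\lambda$ for which $u$ mentions a cell of register $k$. By Property 4 there are cofinally many $\beta<\lambda$ with $\Phi\cap U_\beta=\emptyset$. For each such $\beta$ the string $u$ has an extension in $B(\sigma_{U_\beta})$: the registers in $\Phi$ are starred in $\sigma_{U_\beta}$, and $u$ agrees with the rest patterns on the other registers and with the unstarred background. By the induction hypothesis $u$ recurs below each such $t_\beta$, and so it recurs below $t_\lambda$. Thus $D=B(\sigma_{U_\lambda})$.

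So the simulation is correct at every stage. It halts exactly when $q$ does, and with the same output.\done

\noindent{\bf Proof of Theorem \ref{main}:} For an arithmetic rule, combine the Upper Bound Lemma with the Simulation Theorem, using an arithmetic frame. For a Borel rule do the same, letting $p$ code both a frame and a Borel code for $\Lambda$.\done

The simulation is also fast. If a round has $N$ phases, then $t_\beta=\omega N\beta$, which equals $\omega\beta$ whenever $\beta$ is a limit. So if $q$ halts at stage $\alpha$, the $\Lambda$-machine halts at a stage between $\alpha$ and $\alpha+\omega^2$.

\begin{corollary}
All arithmetic limit rules give the same decidable sets, the same semi-decidable sets, the same writable reals, and the same reducibility between oracles. For each of them, the supremum of the halting times on input $0$ is the supremum of the writable ordinals.
\end{corollary}

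\pf The notions in the first sentence are defined from the class of computable functions. Each of our two simulations takes at least as long as the computation it simulates, so the supremum of the halting times does not depend on the rule. For the $\limsup$ rule it equals the supremum of the writable ordinals, by Welch \cite{We1}.\done

Notice too that the Simulation Theorem puts no bound on the complexity of the rule. In a model of ${\rm ZF}+{\rm DC}$ in which all sets of reals have the Baire property, it applies to every limit rule. Thus, up to a real oracle, the $\limsup$ is the weakest rule there is.

We have not been able to remove the oracle for rules beyond the arithmetic ones. The difficulty is that the machine must rebuild its frame in every round, before it can read its memory.

\begin{question}
Does every $\Delta^1_1$ limit rule compute all infinite time computable functions without an oracle?
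\end{question}

Our theorem also concerns only halting computations. Since we stir the output tape, the proof says nothing about outputs that stabilize without halting.

\begin{question}
Do all arithmetic limit rules give the same eventually writable reals?
\end{question}

\section{Machines Without a Rule}

Since all these rules are equivalent, one might guess that a clever enough program needs no rule. We close by showing that this is far from true. A {\it run} of a program on an input is a computation in which the tape at each limit stage is some member of the cluster set, chosen in any way at all.

Here is one way to choose, for limits below $\omega^\omega$. List the finite strings as $u_0,u_1,\ldots$. At each limit we {\it serve} at most one number. Call $e$ {\it eligible} at $\lambda$ if $u_e$ recurs below $\lambda$ but $e$ was not served cofinally below $\lambda$. We serve the least eligible $e$, by choosing the leftmost cluster point that extends $u_e$. If nothing is eligible, we choose the leftmost cluster point. Call the result the {\it fair run}.

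\begin{fairness}
Suppose that in the fair run the tape extends $u_e$ at each of an increasing sequence of times $\langle s_\gamma\mid\gamma<\omega^{e+1}\rangle$, with supremum $\lambda<\omega^\omega$. Then $e$ is served at some time in $(s_0,\lambda]$.
\end{fairness}

\pf Suppose not. For limit $\gamma\leq\omega^{e+1}$, put $\lambda_\gamma=\sup_{\delta<\gamma}s_\delta$. Then $e$ is eligible at each $\lambda_\gamma$, so a number less than $e$ is served there. We show by induction on $k\geq1$ that if $\gamma$ is a nonzero multiple of $\omega^k$, then at least $k$ different numbers less than $e$ are served in $(\alpha,\lambda_\gamma]$, for each $\alpha<\lambda_\gamma$. The case $k=1$ has just been observed.

A nonzero multiple $\gamma$ of $\omega^{k+1}$ is a limit of multiples of $\omega^k$. So at least $k$ numbers less than $e$ are served in every final segment of $\lambda_\gamma$. As there are only finitely many such numbers, at least $k$ of them are served cofinally below $\lambda_\gamma$. The number served at $\lambda_\gamma$ is not one of these, and this completes the induction. The case $k=e+1$ is absurd.\done

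\begin{trap}
If the fair run does not halt before $\omega^\omega$, then it can be continued to a run that never halts.
\end{trap}

\pf Call a string {\it frequent} if the times below $\omega^\omega$ at which the tape extends it have order type $\omega^\omega$. When a set of this order type is split in two, one of the pieces has the same order type. So the frequent strings form a nonempty tree with no dead ends. Let $K$ be the set of its branches. A frequent string recurs below $\omega^\omega$, so we may choose a point of $K$ as the tape at stage $\omega^\omega$.

If $u_e$ is frequent, the times at which it appears can be cut into $\omega^\omega$ consecutive pieces of order type $\omega^{e+1}$. By the Fairness Lemma, the {\it limit} times at which it appears therefore have order type $\omega^\omega$ also.

Now suppose that the tape at some limit stage is $z\in K$, and fix $n$ and $m$. Whether the machine halts in the next $n$ steps, and what the first $m$ cells hold after them, depend only on a finite initial segment of $z$. The machine met this segment at a set of limit times below $\omega^\omega$ of order type $\omega^\omega$, and it did not halt then. So it does not halt now, and the resulting string of length $m$ is frequent. Thus the next $\omega$ steps stay in $K$. Since $K$ is closed, all later cluster points lie in $K$ as well. By induction the run stays in $K$ and never halts, however the remaining choices are made.\done

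\begin{norule}
Suppose that $f$ is total and that some program, on every input $x$, halts with output $f(x)$ along every run. Then $f$ is computed by an infinite time Turing machine that halts before $\omega^\omega$ on every input. In particular $f$ is Borel, and so no program decides along every run whether its input codes a well-order.
\end{norule}

\pf By the Trap Theorem, the fair run always halts before $\omega^\omega$. Simulate it as in the Upper Bound Lemma, with one more flag for each $e$, flashed whenever $e$ is served. The flags show which numbers are eligible at each limit. Every simulated step or limit costs fewer than $\omega^2$ steps, so the simulation also halts before $\omega^\omega$. The configuration of an infinite time Turing machine at a fixed countable stage is a Borel function of the input, and so $f$ is Borel. The set of codes for well-orders is not Borel.\done

The fair run respects convergent cells, and its choices are arithmetic in the cluster set together with the set of numbers served cofinally. So even this much access to the past would make Theorem \ref{main} false. With it, a rule can confine all halting computations below $\omega^\omega$. Without it, every arithmetic answer to Thomson's question leads to the same computable functions.

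\end{document}
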